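\documentclass{ws-procs975x65}

\usepackage{amsmath,amssymb}

\begin{document}

\title{The largest possible cross section for the wave optical lensing of gravitational waves by globular clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how likely a globular cluster can be to alter the amplitude of continuous gravitational waves from a neutron star, when only the mass of the cluster is known. Existing estimates each rest on a chosen lens model. We prove a bound for every thin lens of non-negative density and mass $M$, at every angular frequency $\omega$. The area of source positions at which the amplitude changes by more than a fraction $\epsilon$ is at most a universal constant times $\sigma_E/[\epsilon(1+\epsilon)]$, where $\sigma_E$ is the Einstein area, and it is zero if $\epsilon\ge 60M\omega$. Uniform discs attain the bound, up to a constant factor, whenever $\epsilon$ is below a fixed multiple of $M\omega$. No symmetry is assumed, and neither the geometrical optics nor the Born approximation is used. We also obtain the explicit bound $19.4\,\sigma_E/\epsilon^2$, and a refinement for clusters made of individual stars and black holes. Finally, we bound the probability of lensing by the cluster M22, whatever its internal structure.
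\end{abstract}

\section{Introduction}

This article concerns the probability that a globular cluster significantly lenses a monochromatic gravitational wave. Moylan et al.\cite{moylan} evaluated the diffraction integral for four axisymmetric cluster models. Using the singular isothermal sphere, they estimated that M22 lenses at most about $1.4\times10^{-4}$ Galactic neutron stars at a time. A real cluster, however, is made of stars and remnants, may contain a massive black hole, and has no exact symmetry. Calculations for a few profiles cannot show that some other arrangement of the same mass is not a far better lens.

Later authors have widened the range of models. Liao et al.\cite{liao}, Biesiada and Harikumar\cite{biesiada} and Suyamprakasam et al.\cite{suyam} considered individual point masses, including those in M22, and Suvorov\cite{suvorov} computed diffraction by clusters of stars. For merging binaries, Harikumar et al.\cite{harikumar} used isothermal clusters, and Vujeva et al.\cite{vujeva} added a central black hole and an external field. Jow et al.\cite{jow} showed that interference can raise the cross section of a point mass by more than an order of magnitude over its geometrical optics value; see also Leung et al.\cite{leung} We know of no earlier bound on the wave optical cross section that covers all mass distributions.

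Two general results are closely related to ours. In geometrical optics, Schneider's magnification theorem\cite{schneider84} says that the total magnification is at least 1. With flux conservation,\cite{weinberg} this limits the area in which it exceeds $1+\epsilon$ to $2\sigma_E/\epsilon$. The argument fails for waves, because the excess magnification changes sign and, even for a point mass, is not absolutely integrable. In the Born approximation,\cite{born} the scattered wave is an oscillatory singular integral of the density, and for such linear operators a $1/\epsilon$ law is the weak type estimate of Chanillo and Christ.\cite{chanillo} The Born approximation fails, however, near masses whose Schwarzschild radius exceeds the wavelength.

We prove the $1/\epsilon$ law for the full diffraction integral, which is nonlinear in the density, and determine the order of the worst-case cross section. The plan of the proof is the good--bad decomposition of Calder\'on and Zygmund,\cite{stein70} which we apply to the transmitted wave. The good part is built from a convex envelope. Estimates of contact sets\cite{caffarelli} and the regularity of such envelopes\cite{kirchheim} are familiar tools in analysis.

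Section~\ref{S:wave} states the main theorem, and Section~\ref{S:bounds} proves its upper bounds. Section~\ref{S:models} treats two lens models: the uniform disc, which shows that the bounds have the right order, and the granular cluster. Section~\ref{S:detection} turns the results into probabilities.

We set $c=G=1$ and use the notation of Table~\ref{T:notation}. The area of a set $E$ is $|E|$, and $\|\cdot\|_p$ is the $L^p$ norm on the plane. We write $X\lesssim Y$ when $X\le CY$ for an absolute constant $C$.

\begin{table}
\tbl{Notation.}
{\begin{tabular}{| r | l |}
\hline
$D_L$, $D_{LS}$, $D_S$ & observer--lens, lens--source and observer--source distances \\
$M$, $\omega$ & total lens mass, angular frequency \\
$\xi_E=(4MD_LD_{LS}/D_S)^{1/2}$ & Einstein radius of the total mass \\
$\sigma_E=4\pi MD_SD_{LS}/D_L$ & Einstein area in the source plane \\
\hline
$x$ & lens plane position, in units of $\xi_E$ \\
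$y$ & source position, in units of $\xi_ED_S/D_L$ (so that $\sigma_E=\pi$) \\
$w=4M\omega$ & dimensionless frequency \\
$\mu$ & projected mass distribution, in units of $M$ \\
\hline
\end{tabular}}
\label{T:notation}
\end{table}

\section{Wave optics for an arbitrary mass distribution}
\label{S:wave}

We adopt the scalar, thin lens description\cite{sef,nakamura} used by Moylan et al. A \emph{lens} is any non-negative measure $\mu$ of compact support and total mass 1. It may contain point masses, and none of our constants depends on the size of its support. Its potential
\begin{equation}
\psi(x)=\int\ln|x-x'|\,d\mu(x'),\qquad \Delta\psi=2\pi\mu,
\end{equation}
is subharmonic, and its amplification factor is
\begin{equation}
\label{E:F}
F(y)=\frac{w}{2\pi i}\int_{\mathbb R^2}e^{iwT(x,y)}\,d^2x,\qquad T(x,y)=\tfrac12|x-y|^2-\psi(x).
\end{equation}
The cross section at threshold $\epsilon>0$ is
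\begin{equation}
\sigma(\epsilon)=\big|\{y:\ \big||F(y)|-1\big|>\epsilon\}\big| .
\end{equation}

\begin{theorem}
\label{T:main}
There are absolute constants $C,c_0>0$ for which the following hold at every frequency $w>0$.

(a) Every lens satisfies $\int(|F|-1)^2\,d^2y\le 8(1+\sqrt2)\pi$ and, for all $\epsilon>0$,
\begin{equation}
\label{E:main}
\frac{\sigma(\epsilon)}{\sigma_E}\le\min\left\{\frac{8(1+\sqrt2)}{\epsilon^2},\ \frac{C}{\epsilon}\right\}.
\end{equation}

(b) Every lens satisfies $\big||F(y)|-1\big|\le15w$ for all $y$. Hence $\sigma(\epsilon)=0$ for $\epsilon\ge15w$.

(c) If $\epsilon\le c_0w$, the uniform disc of convergence $2\epsilon/(1+2\epsilon)$ has
\begin{equation}
\frac{\sigma(\epsilon)}{\sigma_E}\ge\frac{3}{64\,\epsilon(1+\epsilon)} .
\end{equation}
\end{theorem}

The largest cross section of any lens is therefore of order $\sigma_E/[\epsilon(1+\epsilon)]$ up to a threshold of order $M\omega$, and zero beyond it. Granularity, caustics and interference together can improve on a uniform disc by at most a constant factor.

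\subsection{Comment on the meaning of the integral}

We define Equation~\eqref{E:F} by inserting $e^{-\eta|x|^2}$ and letting $\eta\to0^+$. Section~\ref{S:peak} shows that the limit exists locally uniformly in $y$. Since Abel summation preserves convergent integrals, it agrees with the prescription of Moylan et al.\ (angular integration first) wherever that converges.

Let $U_t=\exp(it\Delta/2w)$ and $U=U_1$. The kernel of $U_t$ is $(w/2\pi it)e^{iw|x-y|^2/2t}$, so
\begin{equation}
F=Ue^{-iw\psi}
\end{equation}
as a tempered distribution. The operators $U_t$ are unitary on $L^2$. Although $e^{-iw\psi}$ is not in $L^2$, the differences to which we apply unitarity are.

\section{Bounding the diffraction integral}
\label{S:bounds}

We first replace the lens by a weak one, changing $\psi$ only on a set of controlled area. We then estimate separately the wave transmitted by the weak lens and the residual wave.

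\subsection{The envelope lens}

In this subsection $\mu$ may have any total mass $m$. Call $\tilde\psi$ a \emph{$\delta$-majorant} of $\psi$ if
\begin{enumerate}
\item $\tilde\psi$ is subharmonic and $\tilde\psi\ge\psi$;
\item $\nabla\tilde\psi$ is Lipschitz, and the Hessian $A=\nabla^2\tilde\psi$ has eigenvalues in $[-\delta,\delta]$ almost everywhere;
\item the set $N=\{\tilde\psi>\psi\}$ is bounded.
\end{enumerate}
The set $N$ is open, because $\psi$ is upper semicontinuous. Both $\operatorname{tr}A$ and $\det A$ are divergences, and $\tilde\psi=\psi$ far away. Therefore
\begin{equation}
\label{E:null}
\int\operatorname{tr}A=2\pi m,\qquad\int\det A=0,\qquad \|A\|_2^2=\|\Delta\tilde\psi\|_2^2\le4\pi m\delta ,
\end{equation}
where we used $|A|^2=(\operatorname{tr}A)^2-2\det A$ and $0\le\operatorname{tr}A\le2\delta$.

\begin{lemma}
\label{L:envelope}
For every $\delta>0$ there is a $\delta$-majorant, the \emph{$\delta$-envelope}, with $\det(\delta-A)=0$ almost everywhere on $N$ and $|N|\le2\pi m/\delta$.
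\end{lemma}

\begin{proof}
Let $g$ be the largest convex function below $f=\frac12\delta|x|^2-\psi$, and put $\tilde\psi=\frac12\delta|x|^2-g\ge\psi$. The function $f$ is lower semicontinuous, finite almost everywhere and superlinear. Hence $g$ is finite, and each $x$ is a convex combination $\sum s_ix_i$ of at most three points with $g(x)=\sum s_if(x_i)$ (Ref.~\refcite{hul}, Section X.1.5).

Average the inequality $g(x+h)\le\sum s_if(x_i+h)$ over the circle $|h|=r$. Since $\psi$ is subharmonic, the mean of $g(x+h)$ is at most $g(x)+\frac12\delta r^2$. Thus $\tilde\psi$ is subharmonic. The distributional Hessian of $g$ is non-negative and has trace at most $2\delta$, so $0\le\nabla^2g\le2\delta$. This gives property 2.

Concavity of the logarithm gives
\[
\ln|x+h-x'|\le\ln|x-x'|+\frac{h\cdot(x-x')+\frac12|h|^2}{|x-x'|^2}.
\]
So $f$ has a supporting plane at every $x$ with $\int|x-x'|^{-2}d\mu(x')\le\delta$, and $N$ is bounded.

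If $x\in N$, the points $x_i$ are not all equal to $x$, and $g$ is affine on a segment through $x$. Hence $\det\nabla^2g=\det(\delta-A)=0$ almost everywhere on $N$. Finally, $1-\det(1-A/\delta)$ is non-negative everywhere, since $1-A/\delta$ is non-negative with trace at most 2. It equals 1 almost everywhere on $N$, and by Equation~\eqref{E:null} its integral is $2\pi m/\delta$.
\end{proof}

\subsection{The wave transmitted by a weak lens}

Let $m=1$, and let $\tilde\psi$ be a $\delta$-majorant with $\delta<1$. Define $\tilde F=Ue^{-iw\tilde\psi}$ and
\begin{equation}
S_t(y)=\min_x\left[\frac{|x-y|^2}{2t}-\tilde\psi(x)\right]\quad(0<t\le1),\qquad S_0=-\tilde\psi .
\end{equation}

\begin{lemma}
\label{L:good}
We have $\|\tilde F-e^{iwS_1}\|_2\le2\sqrt{\pi/\delta}\,\big(1-\sqrt{1-\delta}\,\big)$. If $\delta\le\frac12$, then also $\|\tilde F-e^{iwS_1}\|_2\le2\|\Delta\tilde\psi\|_2$.
\end{lemma}

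\begin{proof}
The ray map $Y_t(x)=x-t\nabla\tilde\psi(x)$ is a bi-Lipschitz bijection of the plane. Its Jacobian satisfies $0<\det(1-tA)\le(1-\frac t2\operatorname{tr}A)^2\le1$. The minimum defining $S_t$ is attained at $Y_t^{-1}(y)$. It follows that $\nabla S_t\circ Y_t=-\nabla\tilde\psi$ and $\partial_tS+\frac12|\nabla S|^2=0$.

If $a_1,a_2$ are the eigenvalues of $A$, then $\kappa_t=-\frac12\Delta S_t$ is given by
\[
\kappa_t\circ Y_t=\frac12\left(\frac{a_1}{1-ta_1}+\frac{a_2}{1-ta_2}\right).
\]
Since $a/(1-ta)\ge a$, we have $0\le\kappa_t\le\delta/(1-t\delta)$. Changing variables and using Equation~\eqref{E:null},
\[
\int\kappa_t\,d^2y=\tfrac12\int(\operatorname{tr}A-2t\det A)\,d^2x=\pi .
\]
Thus $\|\kappa_t\|_2^2\le\pi\delta/(1-t\delta)$. For $\delta\le\frac12$ we also have $\kappa_t\circ Y_t\le2|A|$, and so $\|\kappa_t\|_2\le2\|A\|_2=2\|\Delta\tilde\psi\|_2$.

The function $v=e^{iwS_t}$ satisfies $\partial_tv-(i/2w)\Delta v=-\kappa_tv$, in which $w$ has cancelled from the size of the right-hand side. Duhamel's formula, justified by pairing with Schwartz solutions of the free equation, gives
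\[
\tilde F-e^{iwS_1}=\int_0^1U_{1-t}(\kappa_tv)\,dt .
\]
Its norm is at most $\int_0^1\|\kappa_t\|_2\,dt$, and both claims follow.
\end{proof}

\subsection{The residual wave}

The remainder is $F-\tilde F=Ub$, where $b=e^{-iw\psi}-e^{-iw\tilde\psi}$ vanishes outside $N$. Unitarity gives $\|Ub\|_2^2\le4|N|$, which is too weak for small thresholds. The next lemma is the central step. It shows that the residual wave exceeds $\delta$ only on an area comparable to that from which it starts.

\begin{lemma}
\label{L:bad}
For every $\delta$-majorant and every $w>0$,
\begin{equation}
\big|\{y:\ |Ub(y)|>\delta\}\big|\lesssim|N| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: localisation.} We use the Whitney decomposition (Ref.~\refcite{stein70}, Chapter VI). The set $N$ is a union of non-overlapping squares $Q_j$, with sides $r_j$ and centres $c_j$, whose distances from the complement of $N$ lie between one and four times their diameters. The concentric squares $Q_j^*=\frac65Q_j$ lie in $N$ and have bounded overlap. There are functions $0\le\chi_j\le1$, supported in $\frac{11}{10}Q_j$, with $\sum\chi_j=1$ on $N$ and $|\nabla\chi_j|\lesssim1/r_j$.

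Choose $p_j\notin N$ with $Q_j^*\subset B(p_j,8r_j)$, and let $\ell_j$ be the affine function tangent to $\tilde\psi$ at $p_j$. Then
\[
b=\sum_je^{-iw\ell_j}g_j,\qquad g_j=\chi_j\big(e^{-iw(\psi-\ell_j)}-e^{-iw(\tilde\psi-\ell_j)}\big).
\]
Drop the index $j$ for now, put $\lambda=wr^2$, and write $\mathcal D_ag=g(\cdot+a)+g(\cdot-a)-2g$. Steps 2 and 3 prove that
\begin{equation}
\label{E:local}
\|g\|_2\lesssim\delta\lambda r,\qquad\|g\|_1\lesssim\delta\lambda r^2,\qquad\|\mathcal D_ag\|_2\lesssim\delta\lambda|a|\quad\text{for all }a .
\end{equation}

\emph{Step 2: the local potential.} Let $\theta$ be either $\psi-\ell$ or $\tilde\psi-\ell$, and let $B_s=B(p,sr)$. Then $\theta$ is subharmonic, $\theta(p)=0$ and $\theta\le\frac12\delta|x-p|^2$. The mean of $\theta$ over $B_{32}$ is therefore non-negative, so
\[
\int_{B_{32}}|\theta|\le2\int_{B_{32}}\max(\theta,0)\lesssim\delta r^4 .
\]
Testing against a smooth cutoff shows that the positive measure $\Delta\theta$ has mass $\lesssim\delta r^2$ in $B_{16}$.

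On $B_{16}$, write $\theta$ as the potential of that mass, with kernel $(2\pi)^{-1}\ln(|x|/r)$, plus a harmonic function. Both terms have $L^1(B_{16})$ norm $\lesssim\delta r^4$. Direct estimates for the first and interior estimates for the second give
\[
\|\theta\|_{L^2(B_{12})}+\|\nabla\theta\|_{L^1(B_{12})}\lesssim\delta r^3 .
\]
Multiply $\theta$ by a smooth cutoff equal to 1 on $B_8$ and supported in $B_{12}$. The resulting function $\Theta$ has $\|\Theta\|_2\lesssim\delta r^3$, and $\Delta\Theta$ is a signed measure of total variation $\nu\lesssim\delta r^2$.

\emph{Step 3: second differences.} The Fourier transform of $\Theta$ is bounded by $\nu/|\xi|^2$. Plancherel's theorem gives $\|\mathcal D_a\Theta\|_2\lesssim\nu|a|$.

Next, $\nabla\Theta$ is the convolution of $\Delta\Theta$ with $x/2\pi|x|^2$. Among sets of given area, the integral of $1/|x|$ is largest on a centred disc. Hence, for every set $E$,
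\begin{equation}
\label{E:weakL2}
\int_E|\nabla\Theta|\le\nu\sqrt{|E|/\pi}.
\end{equation}
Put $\Phi_\pm=w[\Theta(\cdot\pm a)-\Theta]$. Integrating Equation~\eqref{E:weakL2} along the displacement $a$ shows that $|\{|\Phi_+|>s\}|\le(w\nu|a|)^2/\pi s^2$. Therefore
\[
\int\min(1,\Phi_+^4)=\int_0^14s^3\,|\{|\Phi_+|>s\}|\,ds\lesssim(w\nu|a|)^2 .
\]
Now $|e^{-i\Phi_+}+e^{-i\Phi_-}-2|\le|\Phi_++\Phi_-|+\min(4,\Phi_+^2)$, and $\Phi_++\Phi_-=w\mathcal D_a\Theta$. The function $u=e^{-iw\Theta}-1$ thus satisfies
\[
\|\mathcal D_au\|_2\lesssim w\nu|a|\lesssim\delta\lambda|a|,\qquad\|u\|_2\le w\|\Theta\|_2\lesssim\delta\lambda r .
\]
Also $\|\mathcal D_a(\chi u)\|_2\le\|\mathcal D_au\|_2+2|a|\,\|\nabla\chi\|_\infty\|u\|_2$. Since $g$ is the difference of two functions $\chi u$, and is supported in an area $\lesssim r^2$, Equation~\eqref{E:local} follows.

\emph{Step 4: splitting by deflection angle.} Fix an even Schwartz function $k$ with $\int k=1$ whose Fourier transform $\hat k$ is supported in the unit disc. Put $k_j(x)=(wr_j)^2k(wr_jx)$. Write $g_j=l_j+h_j$, where $l_j=g_j*k_j$ if $\lambda_j>1$ and $l_j=0$ otherwise. Only finitely many $l_j$ are non-zero.

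If $\lambda\le1$, Equation~\eqref{E:local} gives $\|h\|_2\lesssim\delta r$ directly. If $\lambda>1$, then $h_j=-\frac12\int k_j(a)\,\mathcal D_ag_j\,d^2a$, so again $\|h\|_2\lesssim\delta\lambda/(wr)=\delta r$. Outside $Q_j^*$ we have $h_j=-l_j$, and
\[
|h_j(x)|\lesssim\|g_j\|_1(wr_j)^2(wr_j|x-c_j|)^{-3}\lesssim\delta W_j(x),\qquad W_j(x)=\Big(1+\frac{|x-c_j|}{r_j}\Big)^{-3}.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2$. For $f\ge0$ we have $\int fW_j\lesssim\int_{Q_j}\mathcal Mf$. Summing over $j$ and using duality gives $\|\sum W_j\|_2\lesssim|N|^{1/2}$. With the bounded overlap of the $Q_j^*$, this yields
\[
\Big\|\sum_je^{-iw\ell_j}h_j\Big\|_2^2\lesssim\delta^2|N| .
\]
By unitarity and Chebyshev's inequality, the image of this sum under $U$ exceeds $\delta/2$ on an area $\lesssim|N|$.

\emph{Step 5: the weakly deflected part.} Completing the square in the kernel of $U$ gives
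\[
|U(e^{-iw\ell_j}l_j)(y)|=|(g_j*Uk_j)(y+\nabla\ell_j)| ,
\]
and
\[
Uk_j(z)=\frac{(wr)^2}{4\pi^2}\int\hat k(\zeta)\,e^{i\lambda(\zeta\cdot z/r-|\zeta|^2/2)}\,d^2\zeta .
\]
For $|z|\ge2r$, the gradient $z/r-\zeta$ has length at least $|z|/2r$ on the support of $\hat k$. Three integrations by parts give $|Uk_j(z)|\lesssim(wr)^2(wr|z|)^{-3}$. Thus
\[
|U(e^{-iw\ell_j}l_j)(y)|\lesssim\delta\,W_j(y+\nabla\ell_j)\quad\text{outside }B(c_j-\nabla\ell_j,4r_j).
\]
These discs have total area at most $16\pi|N|$. Outside their union, the sum over $j$ has $L^1$ norm $\lesssim\delta\sum r_j^2=\delta|N|$, so it exceeds $\delta/2$ on an area $\lesssim|N|$. Together with Step 4, this proves the lemma.
\end{proof}

\subsection{The cross section}

We can now prove Theorem~\ref{T:main}(a). Take $\tilde\psi$ to be the $\delta$-envelope. Lemmas~\ref{L:envelope} and~\ref{L:good}, with $\|Ub\|_2\le2|N|^{1/2}$, give
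\[
\|F-e^{iwS_1}\|_2\le2\sqrt{\pi/\delta}\,\big(\sqrt2+1-\sqrt{1-\delta}\,\big).
\]
For $\delta=2(\sqrt2-1)$ the bracket equals 2, and the square of the right-hand side is $8(1+\sqrt2)\pi$. Since $\big||F|-1\big|\le|F-e^{iwS_1}|$, this proves the integral bound and the first bound in Equation~\eqref{E:main}. The second follows from the first when $\epsilon\ge1$.

For any $\delta$-majorant with $\delta\le\frac12$, Lemmas~\ref{L:good} and~\ref{L:bad} give
\begin{equation}
\label{E:master}
\big|\{|F-e^{iwS_1}|>2\delta\}\big|\lesssim|N|+\delta^{-2}\|\Delta\tilde\psi\|_2^2 .
\end{equation}
For $\epsilon\le1$, take the envelope with $\delta=\epsilon/2$. Both terms are then $\lesssim1/\epsilon$, by Lemma~\ref{L:envelope} and Equation~\eqref{E:null}. This completes part (a).

The argument also controls the phase. The first arrival time $T_{\min}(y)=\min_xT(x,y)$ equals $S_1(y)$ outside $Y_1(N)$, and $|Y_1(N)|\le|N|$. For $\epsilon\le1$, the area in which $|Fe^{-iwT_{\min}}-1|>\epsilon$ is therefore also $\lesssim1/\epsilon$.

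\subsection{The peak amplification}
\label{S:peak}

For Theorem~\ref{T:main}(b), take the envelope with $\delta=1$. Then $|N|\le2\pi$, so
\begin{equation}
\label{E:peak1}
|F-\tilde F|\le\frac{w}{2\pi}\,2|N|\le2w .
\end{equation}
The field $\alpha=\nabla\tilde\psi$ is the convolution of $\Delta\tilde\psi$ with $x/2\pi|x|^2$, since the difference is harmonic and tends to zero. As $0\le\Delta\tilde\psi\le2$ and $\int\Delta\tilde\psi=2\pi$, the argument for Equation~\eqref{E:weakL2} gives
\begin{equation}
\label{E:alpha}
|\alpha|\le2,\qquad\int_E|\alpha|\le2\sqrt{\pi|E|}.
\end{equation}
The symmetric decreasing rearrangement of $|\alpha|$ is therefore at most $2\min(1,1/r)$.

Place the origin at $y$, and set $r=|x|$, $\mathcal E=e^{iwr^2/2}$, $\rho^2=\max(1,1/w)$ and $\beta(r)=\min(\rho^{-2},r^{-2})$. Define
\[
K(r)=\frac1{2\pi}\int_r^\infty\beta(s)\mathcal E(s)\,s\,ds .
\]
Because $\beta$ is non-increasing, integration by parts gives $|K|\le\beta/\pi w$. Differentiation gives $(w/2\pi i)\mathcal E=\Delta K+P$, where $P$ vanishes for $r>\rho$ and
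\[
P=\mathcal E\left[\frac{w}{2\pi i}\Big(1-\frac{r^2}{\rho^2}\Big)+\frac1{\pi\rho^2}\right]\quad(r<\rho).
\]
The divergence theorem on $r<\rho$ shows that $\int P=1$. With $u=e^{-iw\tilde\psi}$,
\begin{equation}
\label{E:parts}
\tilde F(y)=\int Pu-\int K\,\big(iw\Delta\tilde\psi+w^2|\alpha|^2\big)u .
\end{equation}
The terms containing derivatives of the Gaussian regulator are $O(\sqrt\eta)$, because $K=O(r^{-2})$ and $\nabla u=O(r^{-1})$. This also establishes the convergence asserted in Section~\ref{S:wave}.

By rearrangement, $\int\beta|\alpha|^2\le8\pi(1+\ln\rho)/\rho^2\le8\pi$. The last integral in Equation~\eqref{E:parts} is thus at most $2/\rho^2+8w\le10w$ in modulus.

If $w\ge1$, then $\|P\|_1\le1+w/4$, so $|F|\le1+13w$ by Equation~\eqref{E:peak1}. The claim follows, as $1-|F|\le1\le w$.

If $w<1$, let $\bar\psi$ be the mean of $\tilde\psi$ on $r<\rho$. On a convex domain of diameter $d$, the $L^1$ Poincar\'e inequality holds with constant $d/2$.\cite{acosta} With Equation~\eqref{E:alpha}, it gives $\int_{r<\rho}|\tilde\psi-\bar\psi|\le2\pi\rho^2=2\pi/w$. Since $|P|\le3w/2\pi$, we obtain $|\int Pu-e^{-iw\bar\psi}|\le3w$. Adding the three errors gives $|F-e^{-iw\bar\psi}|\le15w$, which completes part (b).

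\section{Cross sections of two lens models}
\label{S:models}

\subsection{Uniform disc}

We now prove Theorem~\ref{T:main}(c). The disc of convergence $\kappa=2\epsilon/(1+2\epsilon)$ has radius $R=\kappa^{-1/2}$. Its potential is $\psi=\ln r$ for $r=|x|\ge R$. For $r\le R$ it equals $\psi_0=\ln R+\frac12(\kappa r^2-1)$.

If $\psi_0$ is used on the whole plane, the diffraction integral $F_0$ is Gaussian, and $|F_0|=1/(1-\kappa)=1+2\epsilon$. Consider the annulus
\[
\tfrac14(1-\kappa)R\le|y|\le\tfrac12(1-\kappa)R .
\]
Its area is $3\pi/[32\epsilon(1+2\epsilon)]\ge3\pi/[64\epsilon(1+\epsilon)]$. Put $\Lambda=w(1-\kappa)R^2=w/2\epsilon$. It suffices to show that, on this annulus,
\begin{equation}
\label{E:disc}
|F-F_0|\lesssim\epsilon\Lambda^{-1/2}\qquad(\Lambda\ge1),
\end{equation}
since then $|F|>1+\epsilon$ once $\Lambda$ exceeds an absolute constant. Only $r>R$ contributes to $F-F_0$. Let $\vartheta$ be the angle between $x$ and $y$.

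Suppose first that $\epsilon\le\frac12$, so that $\kappa\le\frac12$. With $u=r/R$ we have $\psi-\psi_0=q(u)=\ln u-\frac12(u^2-1)$. Let $F_s$ be the amplification for $\psi_0+s(\psi-\psi_0)$, $0\le s\le1$, and let $\lambda=wR^2\ge\Lambda$. Then
\[
\frac{dF_s}{ds}=-\frac{\kappa\lambda^2}{2\pi}\int_0^{2\pi}\!\!\int_1^\infty u\,q(u)\,e^{i\lambda\Phi}\,du\,d\vartheta ,
\]
where the phase satisfies
\[
\partial_u\Phi=(1-\kappa)u-\frac{|y|}R\cos\vartheta-s\kappa q'(u)\ge\frac u4 .
\]
The $n$th derivative of $1/\partial_u\Phi$ is $O(u^{-1-n})$, uniformly in all parameters. Integrate by parts three times in $u$. Since $q(1)=q'(1)=0$, the first two steps leave no boundary term, and the final integrand is $O(\lambda^{-3}u^{-3})$. The inner integral is therefore $O(\lambda^{-3})$, and $|F-F_0|\lesssim\kappa/\lambda\lesssim\epsilon/\Lambda$.

Now let $\epsilon>\frac12$. We bound the contributions of $r>R$ to $F$ and to $F_0$ separately. In both cases $\partial_rT=rh(r)-|y|\cos\vartheta$, where $h=1-r^{-2}$ or $h=1-\kappa$. In both cases $h$ is non-decreasing and $h(R)=1-\kappa$. Including the regulator,
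\[
\frac{re^{-\eta r^2}}{\partial_rT}=\sum_{n\ge0}(|y|\cos\vartheta)^n\,b_n(r),\qquad b_n=e^{-\eta r^2}r^{-n}h^{-n-1},
\]
and each $b_n$ decreases to zero. One integration by parts in $r$ turns the contribution into
\[
\frac1{2\pi}\sum_n|y|^n\Big[b_n(R)I_n(R)+\int_R^\infty b_n'I_n\,dr\Big],\qquad I_n=\int_0^{2\pi}\cos^n\!\vartheta\;e^{iwT}\,d\vartheta .
\]
The angular phase is $-wr|y|\cos\vartheta$, and $\cos^n\vartheta$ has total variation at most 4. Van der Corput's lemma (Ref.~\refcite{stein93}, Chapter VIII) gives $|I_n|\lesssim(wr|y|)^{-1/2}\lesssim\Lambda^{-1/2}$, uniformly in $n$. Finally, $\sum|y|^nb_n(R)\le2/(1-\kappa)\lesssim\epsilon$. This proves Equation~\eqref{E:disc} and completes Theorem~\ref{T:main}.

\subsection{Granular cluster}

Most of the mass of a real cluster lies in stars that are small compared with the wavelength. The following refinement takes advantage of this.

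\begin{theorem}
\label{T:granular}
Let $\epsilon\le1$. Split a lens in any way into non-negative parts, $\mu=\mu_h+\mu_l$. Let $m_h$ be the mass of $\mu_h$, and let
\[
\Pi=(\mu_l\times\mu_l)\{(x,x'):\ |x-x'|\le2w^{-1/2}\}.
\]
Then $\sigma(\epsilon)\lesssim m_h/\epsilon+w\Pi/\epsilon^2$.

In particular, let a cluster consist of point masses $M_j$ with independent random positions, and let its mean convergence nowhere exceed $\kappa_*$. Then the mean cross section satisfies
\begin{equation}
\label{E:granular}
\frac{\langle\sigma(\epsilon)\rangle}{\sigma_E}\lesssim\frac1\epsilon\left[\sum_j\frac{M_j}{M}\min\Big(1,\frac{4M_j\omega}{\epsilon}\Big)+\frac{\kappa_*}{\epsilon}\right].
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi_h,\psi_l$ be the potentials of the two parts, and let $\psi_s$ be the average of $\psi_l$ over discs of radius $w^{-1/2}$. Both $w(\psi_l-\psi_s)$ and $\Delta\psi_s$ have the form $w\,\mu_l*H(\sqrt w\,\cdot)$, with $H$ supported in the unit disc. There $H=\ln|x|+\frac12(1-|x|^2)$ in the first case and $H=2$ in the second. Expanding the squares gives
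\[
w^2\|\psi_l-\psi_s\|_2^2\lesssim w\Pi,\qquad X^2\equiv\|\Delta\psi_s\|_2^2\lesssim w\Pi .
\]
Put $\delta=\epsilon/3$. By unitarity, replacing $\psi$ by $\psi_h+\psi_s$ changes $F$ by more than $\delta$ on an area $\lesssim w\Pi/\delta^2$.

Let $\tilde\psi_h$ and $\tilde\psi_s$ be the $\delta'$-envelopes of $\psi_h$ and $\psi_s$, with $\delta'=\delta/2$. Their sum is a $\delta$-majorant of $\psi_h+\psi_s$, with $N=N_h\cup N_s$. As before, $|N_h|+\delta^{-2}\|\Delta\tilde\psi_h\|_2^2\lesssim m_h/\delta$.

The functions $\psi_s$ and $\tilde\psi_s$ have square integrable Hessians, which agree almost everywhere outside $N_s$. Their traces and determinants have the same integrals over the plane, and hence over $N_s$. Lemma~\ref{L:envelope} then gives $\int_{N_s}\det(\delta'-\nabla^2\psi_s)=0$. Since $\|\nabla^2\psi_s\|_2=X$, it follows that
\[
\delta'^2|N_s|\le\delta'|N_s|^{1/2}X+\tfrac12X^2 .
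\]
Thus $|N_s|\lesssim X^2/\delta^2$, and $\|\Delta\tilde\psi_s\|_2^2\le4\delta'^2|N_s|+X^2\lesssim X^2$. Equation~\eqref{E:master} now gives the first claim.

For the second, put in $\mu_h$ the objects with $4M_j\omega>\epsilon$. The mean of $\mu$ has density at most $\kappa_*/\pi$. By independence, $\langle\Pi\rangle\le\sum(M_j/M)^2+4\kappa_*/w$, where the sum is over the remaining objects. Substitution gives Equation~\eqref{E:granular}.
\end{proof}

\section{Effect on detection}
\label{S:detection}

Consider sources of number density at most $n$, lying within a distance $L$ behind a cluster. Integrating Equation~\eqref{E:main} over source distance bounds the expected number whose amplitude is changed by more than a fraction $\epsilon$:
\begin{equation}
\label{E:count}
\mathcal N(\epsilon)\le nV_E\min\left\{\frac{19.4}{\epsilon^2},\frac C\epsilon\right\},\qquad V_E=\int_0^L\sigma_E\,dD_{LS}=4\pi M\left(\frac{L^2}2+\frac{L^3}{3D_L}\right).
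\end{equation}
This holds for any distribution of source frequencies.

For M22 we take the values used by Moylan et al.: $M=4.4\times10^8\,\text{m}$, $D_L=3.2\,\text{kpc}$ and $L=15\,\text{kpc}$. They give $V_E\simeq8.3\times10^{-8}\,\text{kpc}^3$. Suppose that a source in this range of distances has a position whose probability density is at most $1/V$. The probability that M22 changes its amplitude by more than $\epsilon$ is then
\begin{equation}
\label{E:prob}
P(\epsilon)\le\frac{1.7\times10^{-6}\,\text{kpc}^3}{V\epsilon^2}.
\end{equation}
For $V=100\,\text{kpc}^3$ and $\epsilon=0.1$, this is $1.7\times10^{-6}$. The bound allows for core collapse, binaries, stellar black holes and a central black hole of any mass up to that of the cluster. For a steady population of moving sources, it also bounds the expected fraction of observing time affected.

The expected number of lensed sources requires more care. At the deliberately generous density $n=10^6\,\text{kpc}^{-3}$ of Moylan et al., $nV_E\simeq0.08$, and Equation~\eqref{E:count} gives only $\mathcal N\le1.7/\epsilon^2$. We therefore do not recover their figure of $1.4\times10^{-4}$, which belongs to the isothermal profile. By Theorem~\ref{T:main}(c), a bound on the cross section that uses the mass alone cannot improve on ours by more than a constant factor when $\epsilon\le c_0w$.

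Equation~\eqref{E:granular} shows what further information is needed. For a smooth model of M22 the central convergence is of order $10^{-5}$, so the last term is negligible at $\epsilon=0.1$. At $200\,\text{Hz}$, $4M_j\omega\simeq0.025\,M_j/M_\odot$. Objects above about $4\,M_\odot$ thus enter the bound with their full Einstein area, while lighter ones are suppressed in proportion to their mass. Smooth profiles omit both contributions.

Our results concern a single thin lens of finite mass in the scalar theory, so isothermal profiles must be truncated, and sources inside the cluster are excluded. We have not evaluated $C$ or $c_0$, and we do not claim that the explicit constants are optimal. Within this setting, no arrangement of a cluster's mass, at any frequency, has a cross section of larger order than $\sigma_E/[\epsilon(1+\epsilon)]$, and the probability that M22 significantly lenses a given Galactic neutron star is small whatever the cluster contains.

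\end{document}
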